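\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{notas}[prop]{Notations}
\newtheorem{rmk}[prop]{Remark}

\begin{document}

\title[On the optimal fragility of periodic tori]{On the optimal fragility of periodic tori for families of symplectic twist maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

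\begin{abstract}
We deform a symplectic twist map of $\T^d\times\R^d$ by a non-constant potential $\eps G$, and determine exactly which subsets of $\R$ can be the set of parameters $\eps$ admitting a Lagrangian periodic torus of rotation vector $m/n$. The generating function is only required to be superlinear. For $n\le2$ they are the sets with at most $n$ elements. For $n\ge3$ they are the finite sets in the real-analytic category, and the compact sets in the smooth one. This extends the finiteness theorem of Arnaud, Massetti and Sorrentino and shows that the extension is optimal. Their rigidity theorem also extends to real-analytic maps, and fails for smooth ones.

Under their original holomorphy assumptions and for $d=1$, we replace ``finitely many parameters'' by ``at most one'', for all rotation numbers at once. In every dimension, we show that a generalized standard map whose potential is a non-constant trigonometric polynomial has no Lagrangian periodic torus.
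\end{abstract}

\maketitle

\section{Introduction and main results}

The invariant tori of an integrable Hamiltonian system react to a perturbation in two very different ways. Those with Diophantine frequencies survive, by KAM theory. Those filled with periodic orbits are expected, since Poincar\'e, to disappear at once. Many rigidity questions about integrable systems come down to making the second statement precise. For symplectic twist maps, the results closest to ours are the following.

\begin{itemize}[leftmargin=*]
\item[(i)] Arnaud, Massetti and Sorrentino \cite[Theorem 1]{AMS} consider generating functions $S(q,Q)+\eps G(q)$, with $G$ non-constant. They prove that only finitely many $\eps$ admit a Lagrangian periodic torus of a given rotation vector. They assume that the map is strongly positive, has bounded rate and extends to a holomorphic twist map of $\C^{2d}$, and that $G$ is entire. They deduce a rigidity theorem for completely integrable maps \cite[Theorem 2]{AMS}.
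\item[(ii)] For arbitrary real-analytic families of twist maps of the $2$-dimensional annulus, Fierobe and Sorrentino \cite{FS} prove that the corresponding set of parameters is either discrete or the whole interval.
\item[(iii)] Generalized standard maps with non-constant real-analytic potentials may have many periodic invariant curves, as Suris' integrable examples show \cite{Suris}. The local rigidity of these examples is proved by Fierobe and Tsodikovich \cite{FT}.
\end{itemize}

In this article we address three questions raised by the finiteness theorem in (i).
\begin{itemize}
\item[a)] Which of its hypotheses are needed? In particular, is analyticity needed?
\item[b)] How large can the finite set be?
\item[c)] For the classical examples, such as the maps of Chirikov and Froeschl\'e, does it contain any non-zero parameter?
\end{itemize}
We first fix the terminology (Section \ref{setting}) and then give the answers (Section \ref{results}).

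\subsection{Setting and Definitions}\label{setting}
Let $d\ge1$ and $\T^d:=\R^d/\Z^d$. We always work with lifts, and write $\pi_1(q,p):=q$, $\pi_2(q,p):=p$. Throughout, $(m,n)\in\Z^d\times\N^*$ satisfies $\gcd(m_1,\dots,m_d,n)=1$, and \emph{analytic} means real-analytic.

\begin{defn}[Twist maps]
A \emph{(symplectic) twist map} is a $C^1$ diffeomorphism $F(q,p)=(Q,P)$ of $\R^d\times\R^d$, commuting with the integer translations in $q$, such that $(q,p)\mapsto(q,Q)$ is a diffeomorphism of $\R^d\times\R^d$ and
\[
p=-\partial_1S(q,Q),\qquad P=\partial_2S(q,Q).
\]
Here the \emph{generating function} $S$ is $C^2$ and satisfies $S(q+k,Q+k)=S(q,Q)$ for $k\in\Z^d$.
\end{defn}

The matrix $\partial_1\partial_2S$ is then everywhere invertible, and the projections of orbits are the solutions of
\begin{equation}\label{EL}
\partial_2S(x_{j-1},x_j)+\partial_1S(x_j,x_{j+1})=0.
\end{equation}

\begin{defn}[Properties of twist maps]
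We say that $F$
\begin{itemize}
\item is \emph{superlinear} if $S(q,Q)/\|Q-q\|\to+\infty$ as $\|Q-q\|\to\infty$;
\item is \emph{strongly positive} if $-\beta\|v\|^2\le\partial_1\partial_2S(v,v)\le-\alpha\|v\|^2$ for some constants $\alpha,\beta>0$;
\item has \emph{bounded rate} if $\partial_1^2S$ and $\partial_2^2S$ are bounded;
\item is \emph{entire} if both $F$ and $(q,p)\mapsto(q,Q)$ extend to biholomorphisms of $\C^{2d}$, in which case $S$ is an entire function (this is the ``analyticity property'' of \cite{AMS});
\item is \emph{convex completely integrable} if $S(q,Q)=h(Q-q)$ with $D^2h>0$.
\end{itemize}
\end{defn}

Strongly positive maps are superlinear \cite[Lemma 27.2]{Gole}. So are convex completely integrable ones, because $h$ is convex and $\nabla h$ is onto.

\begin{defn}[Periodic graphs]
A point is \emph{$(m,n)$-periodic} if $F^n(q,p)=(q+m,p)$. A \emph{Lagrangian $(m,n)$-periodic graph} is the graph of a continuous $\Z^d$-periodic map $\gamma=\nabla u$, with $u\in C^1(\R^d)$, all of whose points are $(m,n)$-periodic. Its projection to $\T^d\times\R^d$ is a \emph{Lagrangian periodic torus}.
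\end{defn}

This includes the Lipschitz Lagrangian graphs of \cite{AMS}. For $d=1$, every continuous graph is Lagrangian.

\begin{notas}
Given $G\in C^2(\T^d)$, let $F_\eps(q,p):=F(q,p+\eps\nabla G(q))$ be the twist map generated by $S_\eps(q,Q):=S(q,Q)+\eps G(q)$. We set
\[
\cI_{(m,n)}=\cI_{(m,n)}(S,G):=\{\eps\in\R:\ F_\eps\text{ has a Lagrangian $(m,n)$-periodic graph}\}.
\]
\end{notas}

\subsection{Main results}\label{results}

\subsubsection{\bf Main results I: the possible sets of parameters}

\begin{thm}\label{T1}
Let $F$ be a superlinear twist map and let $G\in C^2(\T^d)$ be non-constant. Then, for every $(m,n)$:
\begin{enumerate}[{\rm(i)}]
\item $\cI_{(m,n)}$ is compact;
\item if $n\le2$, it has at most $n$ elements;
\item if $F$ and $G$ are analytic, it is finite.
\end{enumerate}
\end{thm}

There are no further restrictions, even for strongly positive maps with bounded rate.

\begin{thm}\label{T2}
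Fix $d$ and $(m,n)$. Let $K\subset\R$ be compact, with at most $n$ elements if $n\le2$. Then there are a strongly positive $C^\infty$ twist map $F$ with bounded rate and a non-constant analytic potential $G$ such that
\[
\cI_{(m,n)}=K.
\]
If $K$ is finite, $F$ can be chosen analytic.
\end{thm}

\begin{rmk}
{\bf(i)} Theorem \ref{T1}(iii) contains \cite[Theorem 1]{AMS}. It removes the bounded rate and the complex extensions, and weakens strong positivity to superlinearity. In particular, the alternative $\cI_{(m,n)}=\R$ in part I of that theorem never occurs for non-constant $G$. It is already remarked in \cite{AMS} that extensions to a complex strip would suffice there.

{\bf(ii)} Superlinearity cannot be dropped. Take $S=(Q_1-q_1)(Q_2-q_2)$, $G=\cos2\pi q_1$ and $\omega=m/n$ with $\omega_1\notin\Z$. Let $\phi$ be the linear combination of $\cos2\pi t$ and $\sin2\pi t$ that solves $\phi(t+\omega_1)-\phi(t)=-2\pi\sin2\pi t$. Then $p=(\omega_2+\eps\phi(q_1),\omega_1)$ is a Lagrangian $(m,n)$-periodic graph for every $\eps$. The global twist condition is also needed, see Remark \ref{localtwist}.
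\end{rmk}

\subsubsection{\bf Main results II: entire maps and trigonometric potentials}
By Theorem \ref{T2}, for $n\ge3$ analyticity gives no bound on the number of parameters. The situation changes under the hypotheses of \cite{AMS} when $d=1$, and for trigonometric polynomials in any dimension.

\begin{thm}\label{T3}
\begin{enumerate}[{\rm(i)}]
\item Let $d=1$, let $F$ be an entire twist map, and let $G$ be non-constant and entire. For every $\eps\in\R$ with at most one exception, the $(m,n)$-periodic points of $F_\eps$ form a discrete set for all $(m,n)$. In particular, $\bigcup_{(m,n)}\cI_{(m,n)}$ has at most one element.
\item Let $d\ge1$ and let $F$ be convex completely integrable, with $h$ analytic and $\nabla h$ semialgebraic (for instance, $h$ a polynomial). If $G$ is a non-constant trigonometric polynomial, then $\cI_{(m,n)}=\{0\}$ for every $(m,n)$.
\end{enumerate}
\end{thm}

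For $d=1$, Mather's $\beta$-function is differentiable at $m/n$ if and only if there is an $(m,n)$-periodic graph \cite{Mather90}. Hence we obtain the following.

\begin{cor}
Let $G$ be a non-constant entire potential on $\T$ and let $\eps\ne0$. Then the map $(q,p)\mapsto(q+p+\eps G'(q),\,p+\eps G'(q))$ has no periodic graph, and its $\beta$-function has a corner at every rational number. This applies to Chirikov's standard map at every non-zero parameter.
\end{cor}

By Suris' examples, ``entire'' cannot be replaced by ``analytic'' here.

\subsubsection{\bf Main results III: on the rigidity of integrable twist maps}

\begin{thm}\label{T4}
\begin{enumerate}[{\rm(i)}]
\item Let $F$ be analytic and convex completely integrable, and let $G\in C^2(\T^d)$. Let $\cR$ be the set of those $m/n$ for which $0$ is an accumulation point of $\cI_{(m,n)}$. Then $G$ is constant in each of the following cases:
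\begin{enumerate}[{\rm(a)}]
\item $G$ is analytic and $\cR\neq\emptyset$;
\item for all but finitely many $\nu\in\Z^d$ there is $\omega\in\cR$ with $\nu\cdot\omega\in\Z$.
\end{enumerate}
\item Let $0<a<b<\frac12$ and $G(q)=-\frac1{2\pi}\cos2\pi q_1$. There are a strongly positive, convex completely integrable $C^\infty$ twist map and $\delta>0$ such that
\[
[-\delta,\delta]\subset\cI_{(m,n)}\qquad\text{whenever }m/n\in[a,b]\times\R^{d-1}.
\]
\end{enumerate}
\end{thm}

The hypothesis on rotation vectors in \cite[Theorem 2]{AMS} implies (b), see \cite[Section 4]{AMS}. So item (i) extends that theorem to all analytic convex completely integrable maps. Item (ii) shows that it is false in the smooth category.

\begin{rmk}
We do not settle two questions. The first is whether $\cI_{(m,n)}$ is finite when $n\ge3$, $F$ is analytic and the non-constant potential $G$ is merely smooth. The second is whether $\cI_{(m,n)}$ has at most one element for all superlinear entire $F$ and non-constant entire $G$ when $d\ge2$.
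\end{rmk}

\section{Some properties of $(m,n)$-periodic graphs}

In this section we prove that:
\begin{itemize}
\item a Lagrangian periodic graph is made exactly of the minimizers of the periodic action, and is non-degenerate (Proposition \ref{Pgraph});
\item in analytic families, such graphs exist either for all parameters or for a discrete set of them (Proposition \ref{Pfamily}).
\end{itemize}
Under stronger hypotheses these facts are essentially in \cite{AMS}, and in \cite{FS} for $d=1$. We follow the same scheme, and give proofs because we assume neither positivity nor Lipschitz regularity. The minimization argument goes back to Herman, see \cite[Appendix 2]{MMS}.

\subsection{Action-minimizing and regularity properties}
We extend $x=(x_0,\dots,x_{n-1})\in(\R^d)^n$ to a sequence by $x_{j+n}=x_j+m$, and define its \emph{periodic action}
\[
W(x):=\sum_{j=0}^{n-1}S(x_j,x_{j+1}).
\]
The critical points of $W$ are the projections of the $(m,n)$-periodic orbits.

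\begin{prop}\label{Pgraph}
Let $F$ be superlinear and let ${\rm graph}(\gamma)$ be a Lagrangian $(m,n)$-periodic graph. Put $x_j(q):=\pi_1F^j(q,\gamma(q))$ and $g:=x_1$.
\begin{enumerate}[{\rm(i)}]
\item The minimizers of $W$ are exactly the sequences $x(q)$, $q\in\R^d$. In particular, $\gamma$ is unique.
\item The matrix $\partial_p(\pi_1F^n)$ is invertible along the graph, and the Hessian of $W$ with respect to $x_1,\dots,x_{n-1}$ is positive definite at $x(q)$. The map $\gamma$ is $C^1$, and analytic if $F$ is.
\item The graph is invariant, and $g$ is a diffeomorphism with $g^n=\id+m$.
\item As symmetric matrices, $-\partial_1^2S(q,g(q))\le D\gamma(q)\le\partial_2^2S(g^{-1}(q),q)$.
\end{enumerate}
\end{prop}

\begin{proof}
{\sc Step 1} (\emph{Minimization with free endpoints}): Write $\gamma=\nabla u$. There is $c\in\R^d$ such that $u(q+k)=u(q)+c\cdot k$ for $k\in\Z^d$. For $N\ge1$ let
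\[
\cE_N(x_0,\dots,x_N):=u(x_0)-u(x_N)+\sum_{j=0}^{N-1}S(x_j,x_{j+1}).
\]
This function is invariant under diagonal integer translations. By superlinearity it tends to $+\infty$ with $\max_j\|x_{j+1}-x_j\|$, so it attains its minimum. At a minimizer, the vanishing of the derivatives in $x_0,\dots,x_{N-1}$ says that $x_j=x_j(x_0)$ for all $j$.

Let $w(q):=W(x(q))$ and let $M$ be the non-empty closed set where $w$ is minimal. On the sequence $x(q)$ we have $\cE_{kn}=k(w(q)-c\cdot m)$. Hence, for each $k\ge1$, the minimizers of $\cE_{kn}$ are exactly the sequences $x(q)$ with $q\in M$.

\smallskip
{\sc Step 2} (\emph{No conjugate points}): Let $q\in M$. The linearization of \eqref{EL} along $x(q)$ has the form
\begin{equation}\label{Jac}
B_{j-1}^T\xi_{j-1}+A_j\xi_j+B_j\xi_{j+1}=0,
\end{equation}
with invertible matrices $B_j$. We claim that a solution with $\xi_0=\xi_n=0$ vanishes. This is clear if $n=1$, so let $n\ge2$.

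The Hessian of $\cE_{2n}$ in $x_1,\dots,x_{2n-1}$ is positive semidefinite. By \eqref{Jac}, its quadratic form vanishes on $(\xi_1,\dots,\xi_{n-1},0,\dots,0)$, so this vector is in its kernel. The $n$-th row gives $B_{n-1}^T\xi_{n-1}=0$. Thus $\xi_{n-1}=\xi_n=0$, and \eqref{Jac} gives $\xi=0$.

The claim is equivalent to each of the two non-degeneracy statements of (ii) at $q$. By the implicit function theorem, the continuous solution $p=\gamma(q)$ of $\pi_1F^n(q,p)=q+m$ is $C^1$ near $q$, and analytic if $F$ is.

\smallskip
{\sc Step 3} (\emph{Conclusion}): Every $x(q)$ is a critical point of $W$. By Step 2, $w$ is therefore $C^1$ with zero derivative near each point of $M$. So $M$ is open, $M=\R^d$, and (ii) holds. Since $\cE_n=W-c\cdot m$ on sequences with $x_n=x_0+m$, Step 1 gives (i).

The action $W$ is invariant under the shift of indices. So the shift of $x(q)$ is a minimizer and must equal $x(g(q))$. This gives (iii).

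By invariance, all the points $(q,g(q))$ are critical for $\cE_1$. As $g$ is $C^1$, the function $\cE_1$ is constant on them. One of them is a minimizer by Step 1, hence all are. The inequalities $\partial_1^2\cE_1\ge0$ and $\partial_2^2\cE_1\ge0$ at these points are (iv).
\end{proof}

\subsection{Dependence on a parameter}

\begin{prop}\label{Pfamily}
Let $(F_\eps)_{\eps\in J}$ be twist maps, where $J$ is an open interval. Assume that their generating functions $S_\eps$ are superlinear locally uniformly in $\eps$, and that $S_\eps$ and its derivatives of order at most $2$ in $(q,Q)$ are continuous in $(\eps,q,Q)$. Let $\cI$ be the set of $\eps$ for which $F_\eps$ has a Lagrangian $(m,n)$-periodic graph, denoted by ${\rm graph}(\gamma_\eps)$.
\begin{enumerate}[{\rm(i)}]
\item $\cI$ is closed in $J$, and $\eps\mapsto\gamma_\eps$ is continuous on $\cI$ for the uniform norm.
\item If $S_\eps(q,Q)$ is analytic in $(\eps,q,Q)$, then either $\cI=J$ or $\cI$ has no accumulation point in $J$.
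\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\eps_k\in\cI$ converge to $\eps_*\in J$. The minimal periodic actions are bounded above. By Proposition \ref{Pgraph}(i) and superlinearity, the maps $g_{\eps_k}-\id$ are uniformly bounded. Hence so are the maps $\gamma_{\eps_k}(q)=-\partial_1S_{\eps_k}(q,g_{\eps_k}(q))$ and, by Proposition \ref{Pgraph}(iv), their derivatives.

By the Arzel\`a--Ascoli theorem, every subsequence of $(\gamma_{\eps_k})$ has a uniformly convergent subsequence. The limit defines a Lagrangian $(m,n)$-periodic graph of $F_{\eps_*}$. So $\eps_*\in\cI$ and, by uniqueness, $\gamma_{\eps_k}\to\gamma_{\eps_*}$.

(ii) Suppose in addition that $\eps_k\ne\eps_*$. We apply the implicit function theorem along the compact torus defined by $\gamma_{\eps_*}$, which is possible by Proposition \ref{Pgraph}(ii). It gives an interval $J'$ around $\eps_*$ and an analytic map $\Gamma:J'\times\T^d\to\R^d$ such that $p=\Gamma(\eps,q)$ is the only solution of $\pi_1F^n_\eps(q,p)=q+m$ within a fixed distance of $\gamma_{\eps_*}(q)$. By (i), $\gamma_{\eps_k}=\Gamma(\eps_k,\cdot)$ for large $k$. For each fixed $q$, the analytic functions of $\eps$
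\[
\pi_2F_\eps^n(q,\Gamma(\eps,q))-\Gamma(\eps,q),\qquad
\partial_{q_i}\Gamma_l(\eps,q)-\partial_{q_l}\Gamma_i(\eps,q)
\]
vanish at these $\eps_k$, hence on $J'$. So $J'\subset\cI$. The set of accumulation points of $\cI$ is therefore both open and closed in $J$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

The periodic action of $S_\eps$ is
\[
W_\eps=W_0+\eps V,\qquad V(x):=\sum_{j=0}^{n-1}G(x_j).
\]
By Proposition \ref{Pgraph}(i), if $\eps\in\cI_{(m,n)}$, then $W_\eps$ has a global minimizer with any prescribed $x_0$. We use this at a minimum point $q_-$ and a maximum point $q_+$ of $G$.

\begin{proof}[\bf Proof of Theorem \ref{T1}]
{\sc Part} (i): The set is closed by Proposition \ref{Pfamily}. Let $\eps>0$ belong to it. Comparing the minimizer with $x_0=q_+$ to the configuration $(q_-,\dots,q_-)$, we get
\[
n\min S+\eps\big(\max G+(n-1)\min G\big)\le W_0(q_-,\dots,q_-)+\eps\,n\min G.
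\]
For $\eps<0$ we argue in the same way with $-G$. Thus every $\eps\in\cI_{(m,n)}$ satisfies
\[
|\eps|\,(\max G-\min G)\le\max_q\big((n-1)S(q,q)+S(q,q+m)\big)-n\min S.
\]

{\sc Part} (ii): If $n=1$, the function $S(q,q+m)+\eps G(q)$ must be constant, which happens for at most one $\eps$.

Let $n=2$. Put $c(\eps):=\min W_\eps$ and $\lambda:=\min G+\max G$, and let $\eps<\eps'$ belong to $\cI_{(m,2)}$. The minimizer of $W_\eps$ with $x_0=q_-$ has $V\le\lambda$, so $c(\eps')\le c(\eps)+(\eps'-\eps)\lambda$. The minimizer of $W_{\eps'}$ with $x_0=q_+$ has $V\ge\lambda$, so $c(\eps)\le c(\eps')-(\eps'-\eps)\lambda$. Hence
\begin{equation}\label{slope}
c(\eps')-c(\eps)=(\eps'-\eps)\lambda.
\end{equation}

Suppose that $\eps_1<\eps_2<\eps_3$ belong to $\cI_{(m,2)}$, and let $x$ minimize $W_{\eps_2}$. For $i=1,3$ we have $c(\eps_i)\le c(\eps_2)+(\eps_i-\eps_2)V(x)$. By \eqref{slope}, these two inequalities force $V(x)=\lambda$. Then $x$ also minimizes $W_{\eps_1}$, so $\nabla V(x)=0$, and in particular $\nabla G(x_0)=0$. Since $x_0$ is arbitrary, $G$ is constant, a contradiction.

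{\sc Part} (iii): By (i) the set is not $\R$, so it has no accumulation point by Proposition \ref{Pfamily}(ii). Being compact, it is finite.
\end{proof}

\section{Proof of Theorem \ref{T2}}

After a reduction to $d=1$, the case $n\le2$ is explicit. For $n\ge3$ we proceed as follows.
\begin{itemize}
\item We start from the smooth family of Appendix \ref{App}, which has periodic graphs for an interval of parameters.
\item We modify its generating function without changing its first derivatives along the graphs with $\eps\in K$. When $K$ is finite, this leaves enough room to make it analytic.
\item We show that almost every such modification, in a finite-dimensional family, has no periodic graph for $\eps\notin K$.
\end{itemize}

\subsection{Reductions and the case $n\le2$}
Let $B\in GL_d(\Z)$, $l\in\Z^d$, $\alpha\in\R$ and $\beta\neq0$. The following operations preserve all the properties required of $F$ and $G$.
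\begin{itemize}
\item Passing to $S(Bq,BQ)$ and $G(Bq)$ replaces $m$ by $B^{-1}m$.
\item Passing to $S(q,Q-l)$ replaces $m$ by $m+nl$.
\item Passing to $(S+\alpha G,\beta G)$ replaces $\cI_{(m,n)}$ by $(\cI_{(m,n)}-\alpha)/\beta$.
\end{itemize}
So we may assume that $m=(k,0,\dots,0)$, with $0\le k\le n/2$ and $\gcd(k,n)=1$, and we may move $K$ by any invertible affine map.

Given a one-dimensional pair $(S,G)$, write $q=(q_1,q')$ and consider the generating function $S(q_1,Q_1)+\frac12\|Q'-q'\|^2$ with the potential $G(q_1)$. A $(k,n)$-periodic graph $\gamma$ of the first factor gives the Lagrangian $(m,n)$-periodic graph $(\gamma(q_1),0)$ of the product. Conversely, an $(m,n)$-periodic graph $\gamma$ of the product gives the periodic graph $\gamma_1(q_1,0)$ of the first factor. From now on, therefore, $d=1$ and $m=k$.

Let $n\le2$. With $G=\cos2\pi q$, the generating functions $\frac12(Q-q)^2+\sin2\pi q$ and $\frac12(Q-q)^2$ give the sets $\emptyset$ and $\{0\}$. This follows from Corollary \ref{Cstd} below, whose proof is independent of this section.

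It remains to realize $\{0,1\}$ for $(m,n)=(1,2)$. We use Herman's formula for invariant curves of standard-like maps \cite{Herman}. Let $\varphi(\theta):=\theta+\frac1{10}\sin2\pi\theta$ and $g:=\varphi(\varphi^{-1}+\frac12)$, so that $g^2=\id+1$. Define $G$ by
\[
G':=g+g^{-1}-2\,\id,\qquad\text{that is,}\qquad G'(\varphi(\theta))=-\tfrac25\sin2\pi\theta.
\]
Since $\int_0^1\varphi'(\theta)\sin2\pi\theta\,d\theta=0$, the function $G$ is periodic. It is also analytic and non-constant. For $S=\frac12(Q-q)^2$, the graph of $\id-g^{-1}$ is invariant by $F_1$, which acts on it as $g$. So $\cI_{(1,2)}\supset\{0,1\}$, and equality holds by Theorem \ref{T1}(ii).

\subsection{The case $n\ge3$}
Now $\omega:=m/n\in(0,\frac12)$. Let $G(q)=-\frac1{2\pi}\cos2\pi q$, and let $r$, $h$, $\delta$ and $v_\eps:=v_{\eps,\omega}$ be given by Proposition \ref{Pmodel} with $a=b=\omega$. We regard generating functions as functions of $(q,v)\in\T\times\R$, where $v=Q-q$.

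\smallskip
{\sc Step 1} (\emph{The curves to be kept}): If the map generated by $h+\eps G$ acts on an invariant graph as $g=\id+v$, then \eqref{EL} reads
\begin{equation}\label{ELv}
h'(v(q))-h'\big(v(g^{-1}(q))\big)=\eps\sin2\pi q.
\end{equation}
Take $v=v_\eps$ and differentiate at $\eps=0$. As $v_0\equiv\omega$, the function $\dot v:=\partial_\eps v_\eps|_{\eps=0}$ satisfies
\[
h''(\omega)\big(\dot v(q)-\dot v(q-\omega)\big)=\sin2\pi q.
\]
So $\dot v(q_*)\ne0$ for some $q_*$. We shrink $\delta$ so that $\eps\mapsto v_\eps(q_*)$ is injective on $[-\delta,\delta]$. We then rescale $K$ so that
\begin{equation}\label{small}
K\subset[-\delta,\delta],\qquad |h'(v_\eps(q))-h'(\omega)|\le\delta/2\quad\text{for all }\eps\in K,\ q\in\T.
\end{equation}
Consider the compact set
\[
Z:=\{(q,v_\eps(q)):\ q\in\T,\ \eps\in K\}.
\]

\begin{lemma}\label{Lkeep}
Let $S$ generate a superlinear twist map, and assume that $S-h$ has zero differential on $Z$. Then $K\subset\cI_{(m,n)}(S,G)$. If $\eps\in\cI_{(m,n)}(S,G)\setminus K$ and $g$ is the dynamics on the corresponding graph, then ${\rm graph}(g-\id)\not\subset Z$.
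\end{lemma}

\begin{proof}
The maps generated by $S+\eps G$ and $h+\eps G$ have the same orbits among those whose steps $(x_j,x_{j+1}-x_j)$ all lie in $Z$. This gives the first claim.

Let $\eps\in\cI_{(m,n)}(S,G)$ and suppose that ${\rm graph}(g-\id)\subset Z$. Then the periodic graph is also a periodic graph for $h+\eps G$. Equation \eqref{ELv} at $q=\frac14$, together with \eqref{small}, gives $|\eps|\le\delta$. By uniqueness (Proposition \ref{Pgraph}(i)), $g-\id=v_\eps$. So $(q_*,v_\eps(q_*))\in Z$, and injectivity gives $\eps\in K$.
\end{proof}

The function $h''$ lies between two positive constants. We can thus fix $\eta>0$ such that every smooth $S$ with $\|S-h\|_{C^2(\T\times\R)}<2\eta$ generates a strongly positive twist map with bounded rate.

\smallskip
{\sc Step 2} (\emph{Interpolation}): We construct two smooth functions $S^0$ and $\Psi$ on $\T\times\R$, analytic if $K$ is finite, such that:
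\begin{itemize}
\item $\|S^0-h\|_{C^2}<\eta$, and $S^0-h$ has zero differential on $Z$;
\item $\Psi\ge0$, $\Psi^{-1}(0)=Z$ and $\|\Psi\|_{C^2}<\infty$.
\end{itemize}
If $K$ is infinite, take $S^0:=h$, and any smooth $\Psi\ge0$ with zero set $Z$ that equals $1$ outside a compact set.

If $K$ has $N<\infty$ elements, put
\[
\Pi(q,v):=\prod_{\eps\in K}(v-v_\eps(q))^2,\qquad \Psi:=\frac{\Pi}{(1+v^2)^N}.
\]
Recall that $|v_\eps|<r$, and that $h$ coincides on $[-r,r]$ with a function $h_0$ holomorphic near the disc $\{|\zeta|\le r\}$. Hermite's interpolation polynomial
\[
L(q,v):=\frac1{2\pi i}\oint_{|\zeta|=r}\frac{h_0(\zeta)}{\Pi(q,\zeta)}\,\frac{\Pi(q,\zeta)-\Pi(q,v)}{\zeta-v}\,d\zeta
\]
is a real polynomial in $v$ whose coefficients are analytic in $q\in\T$. For $|v|<r$, Cauchy's formula gives
\[
h(v)-L(q,v)=\Pi(q,v)\,\frac1{2\pi i}\oint_{|\zeta|=r}\frac{h_0(\zeta)\,d\zeta}{\Pi(q,\zeta)(\zeta-v)}.
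\]
Since $\Pi\neq0$ for $|v|\ge r$, it follows that $h=L+\Pi\chi$ with $\chi\in C^\infty(\T\times\R)$.

By Whitney's theorem \cite{Whitney}, a smooth function on an open subset of $\R^2$ can be approximated by an analytic one, together with its derivatives of order at most $2$, within any positive continuous error function. This applies to $\T\times\R\cong\R^2\setminus\{0\}$. So there is an analytic $\tilde\chi$ with $\|\Pi(\tilde\chi-\chi)\|_{C^2}<\eta$, and we take
\[
S^0:=L+\Pi\tilde\chi=h+\Pi(\tilde\chi-\chi).
\]

{\sc Step 3} (\emph{Removal of the other parameters}): Let $\cT$ be the space of real trigonometric polynomials of degree at most $2n$. For $\tau$ in a small open ball $\mathcal U\subset\cT$ around $0$, the function
\[
S^\tau(q,v):=S^0(q,v)+\tau(q)\Psi(q,v)
\]
satisfies $\|S^\tau-h\|_{C^2}<2\eta$ and the hypotheses of Lemma \ref{Lkeep}. It is enough to show that
\[
\mathcal B:=\{(\tau,\eps)\in\mathcal U\times\R:\ \eps\in\cI_{(m,n)}(S^\tau,G)\setminus K\}
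\]
projects to a Lebesgue-null subset of $\mathcal U$.

Let $(\tau_0,\eps_0)\in\mathcal B$ and let $g$ be the dynamics on the corresponding graph. By Lemma \ref{Lkeep}, $\Psi(q,g(q)-q)>0$ on a non-empty open set. In this set choose $q_1,q_2,q_3$ lying on three distinct orbits of $g$ in $\T$. Let $a_i(\tau,\eps)$ be the minimum of the periodic action of $S^\tau+\eps G$ under the constraint $x_0=q_i$.

At $(\tau_0,\eps_0)$ this minimum is attained at a single point and is non-degenerate, by Proposition \ref{Pgraph}(i)--(ii). The constrained actions are coercive, locally uniformly in $(\tau,\eps)$. By the implicit function theorem, $a_i$ is therefore $C^1$ near $(\tau_0,\eps_0)$, with
\[
\partial_\tau a_i(\tau_0,\eps_0)\,\sigma=\sum_{j=0}^{n-1}\sigma(g^j(q_i))\,\Psi\big(g^j(q_i),\,g^{j+1}(q_i)-g^j(q_i)\big),\qquad\sigma\in\cT.
\]
The three orbits contain at most $3n$ points of $\T$, at which an element of $\cT$ can take arbitrary values. Take $\sigma$ equal to $1$ on one orbit and to $0$ on the other two. Since $\Psi\ge0$ and its value in the term $j=0$ is positive, we see that $\partial_\tau(a_1,a_2,a_3)$ maps onto $\R^3$.

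Hence, near $(\tau_0,\eps_0)$, the set $\{a_1=a_2=a_3\}$ is a $C^1$ submanifold of dimension $\dim\cT-1$, and its projection to $\cT$ is null. By Proposition \ref{Pgraph}(i), it contains all nearby points of $\mathcal B$. Countably many such neighbourhoods cover $\mathcal B$. So $\cI_{(m,n)}(S^\tau,G)=K$ for almost every $\tau\in\mathcal U$, and Theorem \ref{T2} is proved. \qed

\section{Proof of Theorem \ref{T3}}

In both parts, equation \eqref{EL} sets a transcendental force equal to an algebraic function of the positions. We exploit this:
\begin{itemize}
\item for $d=1$, through the maximum principle on the complex variety of periodic orbits;
\item for trigonometric polynomials, through Ax's theorem on exponentials.
\end{itemize}

\subsection{Entire twist maps of the $2$-dimensional annulus}
On $\C^n$ we use the norm $|x|:=\max_j|x_j|$.

\begin{prop}\label{Pdiscrete}
Let $\psi$ be a transcendental entire function, and let $X$ be a closed complex analytic subset of $\C^n$. Assume that $|\psi(x_j)|\le C(1+|x|)$ for all $x\in X$ and all $j$. Then $X$ is discrete.
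\end{prop}

\begin{proof}
By Picard's theorem, $\psi$ takes some value $w$ at $n+1$ distinct points $t_0,\dots,t_n$. The entire function
\[
\phi(t):=\frac{\psi(t)-w}{(t-t_0)\cdots(t-t_n)}
\]
is not identically zero, and $|\phi(t)|\le C_1(1+|\psi(t)|)(1+|t|)^{-n-1}$ on $\C$.

Suppose that $X$ has an irreducible component $Y$ of positive dimension. Then $Y$ is unbounded. Let $\mathcal J\ne\emptyset$ be the set of indices $j$ such that $x_j$ is non-constant on $Y$, and put
\[
\Phi(x):=\prod_{j\in\mathcal J}\phi(x_j).
\]
If $x\in Y$ is large enough, then $|x|=|x_j|$ for some $j\in\mathcal J$. Consequently
\[
|\Phi(x)|\le C_2\,\frac{(1+|x|)^n}{(1+|x|)^{n+1}},
\]
so $\Phi$ tends to $0$ at infinity on $Y$. By the maximum principle on irreducible analytic sets, $\Phi\equiv0$ on $Y$. By irreducibility, $\phi(x_j)\equiv0$ on $Y$ for some $j\in\mathcal J$. As $Y$ is connected and the zeros of $\phi$ are isolated, $x_j$ is constant on $Y$. This contradicts the definition of $\mathcal J$.
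\end{proof}

\begin{cor}\label{Cstd}
Let $S=\frac\kappa2(Q-q)^2+a(q)+b(Q)$ generate a twist map, with $d=1$. If $U:=a+b$ is entire, periodic and non-constant, then the $(m,n)$-periodic points form a discrete set for every $(m,n)$.
\end{cor}

\begin{proof}
The function $U'$ is periodic and non-constant, hence transcendental. Equation \eqref{EL} reads
\[
U'(x_j)=\kappa(x_{j+1}-2x_j+x_{j-1}),\qquad x_{j+n}=x_j+m.
\]
Proposition \ref{Pdiscrete} applies to the set of its solutions in $\C^n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}(i)]
Since $F$ is entire, the maps $Q\mapsto\partial_1S(q,Q)$ and $q\mapsto\partial_2S(q,Q)$ are automorphisms of $\C$, hence affine. So $\partial_1\partial_2S$ is a non-zero constant $-\kappa$, and
\[
S=\tfrac\kappa2(Q-q)^2+a(q)+b(Q)
\]
with $a$ and $b$ entire. The function $U(q):=a(q)+b(q)=S(q,q)$ is periodic. Now $U+\eps G$ is constant for at most one $\eps$, and Corollary \ref{Cstd} applies to all the others.
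\end{proof}

\begin{rmk}
Proposition \ref{Pdiscrete} also shows that every iterate of a transcendental H\'enon map $(z,w)\mapsto(\psi(z)-\delta w,z)$ has a discrete set of fixed points. This was left open in \cite[Section 3.1]{ABFP}, where it is proved for periods $1$ and $2$, and for $\psi$ of order less than $\frac12$. The use of many preimages of one value is modelled on the classical proof that $T(r,\psi\circ g)/T(r,g)\to\infty$ in Nevanlinna theory \cite{Clunie}. Estimates of that type are applied to compositions of H\'enon maps in \cite{BT}.
\end{rmk}

\subsection{Trigonometric potentials in any dimension}
We need the following special case of \cite[Theorem 3]{Ax}.

\begin{thm*}[Ax]
Let $y_1,\dots,y_s$, with $s\ge1$, be germs of holomorphic functions at a point of $\C^d$ that are linearly independent over $\Q$ modulo constants. Then $\C(y_1,\dots,y_s,e^{y_1},\dots,e^{y_s})$ has transcendence degree at least $s+1$ over $\C$.
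\end{thm*}

\begin{lemma}\label{Lhess}
Let $U(w)=\sum_{\nu\in\Lambda}c_\nu e^{2\pi i\nu\cdot w}$, where $\Lambda\subset\Z^k$ is finite and spans $\R^k$, and all $c_\nu\neq0$. Then $\det D^2U\not\equiv0$.
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula,
\[
\det D^2U=(-4\pi^2)^k\sum_B(\det B)^2\prod_{\nu\in B}c_\nu e^{2\pi i\nu\cdot w},
\]
where $B$ runs over the unordered bases of $\R^k$ contained in $\Lambda$. Choose a linear form $\lambda$ that is injective on $\Lambda$, and call $\sum_{\nu\in B}\lambda(\nu)$ the weight of $B$.

Suppose that two bases $B\neq B'$ have maximal weight. Let $\nu$ minimize $\lambda$ on their symmetric difference, say $\nu\in B$. Exchanging $\nu$ for a suitable element of $B'\setminus B$ gives a basis of larger weight, which is impossible. So the basis of maximal weight is unique, and its term cannot cancel.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}(ii)]
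Clearly $0\in\cI_{(m,n)}$. Suppose that $F_\eps$ has a Lagrangian $(m,n)$-periodic graph $\gamma$ for some $\eps\ne0$. By Proposition \ref{Pgraph}, the maps $x_j(q)$ are analytic diffeomorphisms of $\R^d$. Put $v_j:=x_{j+1}-x_j$.

\smallskip
{\sc Step 1} (\emph{Elimination of the cyclic variables}): Let $\nu_1,\dots,\nu_k$, with $k\ge1$, be a basis of the subgroup of $\Z^d$ generated by the frequencies of $G$. The map $\ell(x):=(\nu_i\cdot x)_i$ is onto $\R^k$, and $\eps G=U\circ\ell$ with $U$ as in Lemma \ref{Lhess}. Let $\mathrm{pr}$ be the orthogonal projection onto $\ker\ell$.

The map $F_\eps$ commutes with the translations by $e\in\ker\ell$. By uniqueness, $\gamma$ is invariant under them, so $D\gamma\,e=0$. As $D\gamma$ is symmetric, $e\cdot\gamma$ is constant. Thus $\mathrm{pr}\,\gamma$ is a constant $\mu$. Since $\nabla h(v_j)=\gamma(x_{j+1})$, the functions $w_j:=\ell(x_j)$ satisfy
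\begin{equation}\label{Theta}
\Theta(v_j)=(w_{j+1}-w_j,\mu),\qquad\text{where }\Theta(v):=\big(\ell(v),\mathrm{pr}\,\nabla h(v)\big).
\end{equation}
The map $\Theta$ is semialgebraic. It is also a local diffeomorphism: if $D\Theta(v)e=0$, then $e\in\ker\ell$ and $e\cdot D^2h(v)e=0$, so $e=0$.

\smallskip
{\sc Step 2} (\emph{The exponentials are semialgebraic functions of the positions}): Let $w:=(w_0,\dots,w_{n-1})\in\R^{nk}$, and recall that $w_{j+n}=w_j+\ell(m)$. Let $z=(z_0,\dots,z_{n-1})\in(S^1)^{nk}\subset\R^{2nk}$ be obtained by applying $t\mapsto e^{2\pi it}$ to each component of $w$.

Each $w_j:\R^d\to\R^k$ is analytic and onto. By Lemma \ref{Lhess}, there is $q_0$ such that all the matrices $D^2U(w_j(q_0))$ are invertible. Equation \eqref{EL} reads
\begin{equation}\label{ELU}
\ell^T\nabla U(w_j)=\nabla h(v_j)-\nabla h(v_{j-1}).
\end{equation}
Compositions and local inverses (on small balls) of semialgebraic maps are semialgebraic \cite[Chapter 2]{BCR}. For $q$ near $q_0$, equation \eqref{Theta} thus expresses each $v_j$ as a semialgebraic function of $w$. Since $\ell^T$ is injective, \eqref{ELU} does the same for $\nabla U(w_j)$. Finally, $\nabla U(w_j)$ is a real polynomial function of $z_j\in(S^1)^k$, which is a local diffeomorphism at $z_j(q_0)$. We conclude that
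\[
z(q)=\Sigma(w(q))\qquad\text{for $q$ near $q_0$},
\]
where $\Sigma$ is a semialgebraic map defined near $w(q_0)$.

\smallskip
{\sc Step 3} (\emph{Conclusion}): Let $s\ge1$ be the dimension over $\Q$ of the span of the components of $w$, modulo constants. Then $w$ takes values in an affine subspace of dimension $s$. By Step 2, $(w,z)$ locally takes values in a semialgebraic set of dimension at most $s$. The Zariski closure of this set has the same dimension \cite[Section 2.8]{BCR}. So the components of $w$ and $z$ generate a field of transcendence degree at most $s$. This contradicts Ax's theorem, applied to $s$ components of $2\pi iw$ that are independent over $\Q$ modulo constants.
\end{proof}

\section{Proof of Theorem \ref{T4}}

{\sc Part} (i): Case (a) follows from Theorem \ref{T1}(iii). In case (b) we show, as in \cite[Section 4]{AMS}, that $G$ is a trigonometric polynomial.

Let $\omega=m/n\in\cR$ and $V_\omega(q):=\sum_{j=0}^{n-1}G(q+j\omega)$. Choose non-zero $\eps_k\in\cI_{(m,n)}$ of constant sign and tending to $0$. Fix $q,q'\in\R^d$, and let $x^k$ be the minimizer of $W_{\eps_k}$ with $x_0^k=q$. By convexity $W_0\ge nh(\omega)$, hence
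\[
nh(\omega)+\eps_kV(x^k)\le W_{\eps_k}(x^k)\le nh(\omega)+\eps_kV_\omega(q').
\]
By Proposition \ref{Pfamily}(i), $x_j^k\to q+j\omega$. Therefore $V_\omega(q)\le V_\omega(q')$ if the $\eps_k$ are positive, and $V_\omega(q)\ge V_\omega(q')$ if they are negative. As $q$ and $q'$ are arbitrary, $V_\omega$ is constant.

If $\nu\ne0$ and $\nu\cdot\omega\in\Z$, the $\nu$-th Fourier coefficient of $V_\omega$ is $n\widehat G(\nu)$, so $\widehat G(\nu)=0$. By (b), $G$ is a trigonometric polynomial, and case (a) applies.

\smallskip
{\sc Part} (ii): Let $h$ and $\delta$ be given by Proposition \ref{Pmodel}, and take
\[
S:=h(Q_1-q_1)+\tfrac12\|Q'-q'\|^2.
\]
Let $m/n=(\omega_1,\omega')$ with $\omega_1\in[a,b]$, and let $|\eps|\le\delta$. The product of the invariant graph of rotation number $\omega_1$ with $\{p'=\omega'\}$ is a Lagrangian $(m,n)$-periodic graph of $F_\eps$. \qed

\appendix

\section{An integrable deformation that is linear in the potential}\label{App}

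Consider
\[
h_0(v):=-\frac1\pi\log\cos\pi v\quad\big(|v|<\tfrac12\big),\qquad G(q):=-\frac1{2\pi}\cos2\pi q.
\]
The function $h_0$ is holomorphic in the disc of radius $\frac12$. The sum $h_0(Q-q)+\eps G(q)$ generates the area-preserving map
\[
T_\eps:\qquad P=p+\eps\sin2\pi q,\qquad Q=q+\tfrac1\pi\arctan P.
\]
This is a known integrable discretization of the pendulum, the planar case of the discrete Lagrange top of Bobenko and Suris \cite{BS}. What matters for us is that, in contrast with the maps of \cite{Suris}, its potential depends linearly on $\eps$. We check directly the properties that we use.

\begin{prop}\label{Pmodel}
Let $0<a\le b<r<\frac12$. Let $h\in C^\infty(\R)$ satisfy $h=h_0$ on $[-r,r]$, $h''>0$ everywhere, and $h''=1$ outside a compact set. Then there are $\delta>0$ and a function $v_{\eps,\omega}(q)\in(0,r)$, analytic in $(\eps,\omega,q)\in[-\delta,\delta]\times[a,b]\times\T$, with the following properties.
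\begin{enumerate}[{\rm(i)}]
\item $v_{0,\omega}\equiv\omega$.
\item The twist map generated by $h(Q-q)+\eps G(q)$ has an invariant graph on which it acts as $q\mapsto q+v_{\eps,\omega}(q)$.
\item This map is conjugate to $\theta\mapsto\theta+\omega$ by a lift of a circle diffeomorphism. In particular, the graph is periodic when $\omega$ is rational.
\end{enumerate}
\end{prop}

\begin{proof}
{\sc Step 1} (\emph{A first integral}): Write $s=\sin2\pi q$ and $c=\cos2\pi q$, and let
\[
H(q,p):=p^2+\eps(c+ps).
\]
Since $p=P-\eps s$, we have $H(q,p)=P^2+\eps(c-Ps)$. With $\alpha:=\arctan P$ we have $2\pi Q=2\pi q+2\alpha$, so
\[
c-Ps=\frac{\cos(2\pi q+\alpha)}{\cos\alpha}=\frac{\cos(2\pi Q-\alpha)}{\cos\alpha}=\cos2\pi Q+P\sin2\pi Q.
\]
Hence $H\circ T_\eps=H$.

\smallskip
{\sc Step 2} (\emph{Invariant graphs}): Let $E>|\eps|$ and $D(q):=\sqrt{\eps^2s^2+4(E-\eps c)}$, so that $D>|\eps s|$. The set $\{H=E,\ p>0\}$ is the graph of $\frac12(D-\eps s)$. On it $P=\frac12(D+\eps s)>0$, so it is invariant. Let $g$ be the induced map of $\R$.

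The map $T_\eps$ preserves the Hamiltonian vector field of $H$, whose $q$-component on the graph is $\partial_pH=D$. Thus $g'D=D\circ g$. Setting
\[
\theta(q):=\int_0^q\frac{dt}{D(t)}\Big/\int_0^1\frac{dt}{D(t)},
\]
we obtain $\theta\circ g=\theta+\rho(\eps,E)$, where $\rho(\eps,E)=\theta(g(0))$ is analytic.

\smallskip
{\sc Step 3} (\emph{Prescribing the rotation number}): The function $\rho(0,E)=\frac1\pi\arctan\sqrt E$ has positive derivative and range $(0,\frac12)$. By the implicit function theorem, the equation $\rho(\eps,E)=\omega$ has an analytic solution $E(\eps,\omega)$ for $\omega\in[a,b]$ and $|\eps|\le\delta$, if $\delta$ is small. Let $v_{\eps,\omega}:=g-\id$ on the corresponding graph. Then $v_{0,\omega}\equiv\omega$, so $0<v_{\eps,\omega}<r$ after shrinking $\delta$. Replacing $h_0$ by $h$ therefore does not affect these graphs.
\end{proof}

\begin{rmk}\label{localtwist}
Fix any $\eps\in\R$. As $E\to\infty$ we have $\rho(\eps,E)\to\frac12$. As $E\downarrow|\eps|$, the map $g$ converges uniformly to a monotone map with a fixed point, so $\rho(\eps,E)\to0$. Thus $T_\eps$ has an $(m,n)$-periodic graph for all $\eps\in\R$ and all $m/n\in(0,\frac12)$, although it is an analytic diffeomorphism with $\partial_pQ>0$. So in Theorems \ref{T1} and \ref{T4}(i) it is essential that $p\mapsto Q(q,p)$ be onto.
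\end{rmk}

\end{document}
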